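\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\n}{\mathsf n}
\newcommand{\dd}{\mathsf d}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title{Forced Oscillations of a Spring-Mounted Body by a Viscous Liquid:\\ Rough Streams and Frequency-Independent Bounds}
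\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A rigid body, held by an undamped spring and an undamped restoring torque, is immersed in a three-dimensional Navier--Stokes liquid whose velocity at infinity, $-V$, is $T$-periodic. Bonheure, Galdi and Patriarca found $T$-periodic weak solutions when $V\in H^1$, with amplitude bounds that degenerate at both high and low frequency. We construct $T$-periodic solutions for every bounded measurable $V$, at every Reynolds number, with amplitude bounds that involve no derivative of $V$. The mean displacement is bounded uniformly in $T$ and in the waveform. The oscillation is $O(T)$ as $T\to0$, which is optimal, and the maximal displacement is $O(1+T^{2/3})$. If the stream has a drift, the maximal displacement is bounded by a single constant for all periods. Finally, unless the body is neutrally buoyant, a periodic solution with finite dissipation exists if and only if $V\in H^{1/4}$.
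\end{abstract}

\section{Introduction}
A structure held by springs and exposed to a periodic stream is set into oscillation. For the safety of the structure one needs to know how large this oscillation can become as the frequency varies. In the classical model the structure is a rigid body, the springs have no damping, and the viscosity of the liquid is the only source of dissipation.

For a translating body in an unbounded Navier--Stokes liquid, Bonheure and Galdi \cite{BG} proved that a sufficiently regular $T$-periodic velocity at infinity, $-V$, produces a $T$-periodic weak solution, whatever its size and period. See \cite{MM} for a related oscillator problem. Bonheure, Galdi and Patriarca \cite{BGP} then allowed the body to rotate about an axis, and estimated its displacement $\chi$ and its angle $\theta$. With $\mathcal V:=\|V\|^2_{H^1(0,T)}$, their Theorem 2.1 bounds the dissipation over a period by $C\mathcal V$, and $\|\chi\|_\infty+\|\theta\|_\infty$ by
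\begin{equation}\label{old}
C\mathcal V^{1/2}\Big(T^{1/2}+T\mathcal V^{1/2}+\mathcal V+\frac{\mathcal V^{3/2}}{T^{1/4}}+\frac{\mathcal V^{1/2}+\mathcal V^2}{T^{1/2}}+\frac{\mathcal V}{T^{3/4}}+\frac{\mathcal V^{3/2}}T\Big).
\end{equation}
To our knowledge this is the best available result. It does not apply to a gust with a sharp front, such as a square wave. Nor does it bound the frequency response: for a fixed nonconstant smooth waveform, $V=V_0(t/T)$, the quantity \eqref{old} grows like $T^{-3}$ as $T\to0$ and like $T^2$ as $T\to\infty$.

The aim of this paper is to control the oscillations by the \emph{magnitude} of $V$ alone. We prove the following.
\begin{itemize}
\item A periodic solution exists for every bounded measurable $V$. Its mean displacement is $O(1)$, its oscillation is $O(T)$, and its maximal displacement is $O(1+T^{2/3})$, uniformly in the waveform (Theorem \ref{A}).
\item If the stream has a drift, for instance if it never reverses and stays away from zero, the maximal displacement is bounded independently of the period (Theorem \ref{B}).
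\item The exact condition for a solution with finite dissipation, that is, a weak solution in the class of \cite{BG,BGP}, is $V\in H^{1/4}$, provided the body is not neutrally buoyant. The rate $O(T)$ is also exact (Theorem \ref{C}).
\end{itemize}
We do not know whether the factor $T^{2/3}$ can be removed for streams without drift. As in \cite{BGP}, the upper bounds concern the solutions that we construct.

The usual treatment of large data lifts $V$ by a Leray--Hopf extension. This requires a time derivative of $V$, or a stochastic substitute for it as in \cite{FJP}. We subtract instead the exact linear response of the system. This field is not small, so the convective term that it produces in the energy balance cannot be absorbed directly. Our main point is that, along solutions, this term is small up to the time derivative of an explicit function. This is a quantitative, unsteady counterpart of Leray's contradiction argument \cite{Le,KPR}.

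The paper is organized as follows. Section \ref{s2} contains the formulation and the main results. Section \ref{s3} studies the linear response, and Section \ref{s4} estimates the power supplied by the stream. The three theorems are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}.

\section{Formulation of the problem and main results}\label{s2}
Let $\Omega_0\subset\R^3$ be a bounded domain of class $C^2$ with connected exterior $\Omega:=\R^3\setminus\overline{\Omega_0}$. Put $a^\perp:=e_1\times a$, and let $Q=Q(\theta)$ be the rotation of angle $\theta\in\R$ about $e_1$. At time $t$ the body occupies $\mathscr B(t)=\chi(t)+Q\overline{\Omega_0}$, and $\chi$ is its center of mass. The velocity $\mathsf w$ and the pressure $\mathsf q$ of the liquid satisfy
\begin{equation}\label{orig}
\begin{gathered}
\partial_t\mathsf w+\mathsf w\cdot\nabla\mathsf w=\Div\mathbb S(\mathsf w,\mathsf q),\quad\Div\mathsf w=0\quad\text{outside }\mathscr B(t),\\
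\mathsf w=\dot\chi+\dot\theta(y-\chi)^\perp\ \text{ on }\partial\mathscr B(t),\qquad \mathsf w\to-V(t)\ \text{ as }|y|\to\infty,\\
m\ddot\chi+\mathbb A\chi=-\int_{\partial\mathscr B}\mathbb Sn,\qquad J\ddot\theta+k\theta=-\int_{\partial\mathscr B}(y-\chi)^\perp\cdot\mathbb Sn .
\end{gathered}
\end{equation}
Here $\mathbb S=\nu(\nabla\mathsf w+\nabla\mathsf w^\top)-\mathsf q\mathbb I$, the normal $n$ points into the body, $\nu,m,J,k>0$, and $\mathbb A$ is symmetric and positive definite.

This is the model of \cite{BGP}, with time in convective units, so that $1/\nu$ is the Reynolds number. As there, the unit of velocity is chosen so that $|V|\le1$. This is no restriction, since $\nu$ is arbitrary. The direction of $V$ need not be fixed. Unless stated otherwise, constants $C$ depend only on $\Omega_0,\nu,m,J,k,\mathbb A$, and \emph{never on $T$ or $V$}.

\subsection{Body-fixed frame formulation}
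Set $x=Q^\top(y-\chi)$, $p=\mathsf q-\dot V\cdot(y-\chi)$, and
\[
u=Q^\top(\mathsf w+V),\quad b=Q^\top V,\quad\xi=Q^\top(\dot\chi+V),\quad\omega=\dot\theta,\quad\mu=m-|\Omega_0|,\quad\mathsf c=\int_{\Omega_0}x^\perp .
\]
Then $u=\xi+\omega x^\perp$ on $\partial\Omega$, $u$ vanishes at infinity, and
\begin{equation}\label{body}
\begin{gathered}
\partial_tu+(u-\xi-\omega x^\perp)\cdot\nabla u+\omega u^\perp=\Div\mathbb S(u,p),\quad\Div u=0\quad\text{in }\Omega,\\
m(\dot\xi+\omega\xi^\perp)+Q^\top\mathbb A\chi+\int_{\partial\Omega}\mathbb Sn=\mu(\dot b+\omega b^\perp),\\
J\dot\omega+k\theta+\int_{\partial\Omega}x^\perp\cdot\mathbb Sn=-\mathsf c\cdot(\dot b+\omega b^\perp).
\end{gathered}
\end{equation}
The last right-hand side vanishes for a homogeneous body. In \cite{BGP} it is written with a constant coefficient. We keep its dependence on $\theta$.

\subsection{$T$-periodic solutions and statement of the main results}
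Velocity fields are defined on all of $\R^3$, and $(\cdot,\cdot)$ and $\|\cdot\|_q$ refer to $\R^3$ unless a set is indicated. Call $\vp$ \emph{admissible} if $\Div\vp=0$ in $\R^3$ and $\vp$ coincides on $\Omega_0$ with a field $r_\vp=\xi_\vp+\omega_\vp x^\perp$. We use the following spaces of admissible fields:
\begin{itemize}
\item $\HH$: those in $L^2$, with $\la u,\vp\ra:=(u,\vp)_\Omega+m\xi_u\cdot\xi_\vp+J\omega_u\omega_\vp$;
\item $\D$: those in $L^6$ with $\|\vp\|:=\|\nabla\vp\|_2<\infty$, and $\D_c$: the elements of $\D$ with bounded support;
\item $\X$: those with $\|\vp\|_\X:=\|(1+|x|)\vp\|_2+\|\vp\|_4<\infty$.
\end{itemize}
We also set
\begin{gather*}
\ell(\vp):=\mu\xi_\vp-\omega_\vp\mathsf c,\qquad\mathsf s(\vp):=Q^\top\mathbb A\chi\cdot\xi_\vp+k\theta\omega_\vp,\\
\n(u,v,\vp):=\big((u-r_u)\cdot\nabla v+\omega_uv^\perp,\vp\big)_\Omega+m\omega_u\xi_v^\perp\cdot\xi_\vp .
\end{gather*}
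The inequalities of H\"older, Sobolev and Hardy give $|\xi_v|+|\omega_v|\le C\|v\|$ and
\begin{equation}\label{tri}
|\la v,W\ra|\le C\|v\|\|W\|_\X,\qquad|\n(u_1+u_2,v,W)|\le C(\|u_1\|_\X+\|u_2\|)\|v\|\|W\|_\X .
\end{equation}
Moreover, $\n(u,v,\vp)=-\n(u,\vp,v)$ for $u\in\X+\D$, $v\in\D$ and $\vp\in\D_c$.

We shall need the standard solenoidal truncation; see \cite[Chapters III and IV]{Ga} for the underlying estimates. Fix a radial $\zeta\in C_0^\infty(B_2)$ equal to $1$ near $\overline{B_1}$, and put $\zeta_a=\zeta(\cdot/a)$ and
\[
\mathsf T_a\vp:=\zeta_a\vp-\mathsf B_a(\vp\cdot\nabla\zeta_a).
\]
Here $\mathsf B_ah$ is the field in $H^1_0(B_{2a}\setminus\overline{B_a})$ of least Dirichlet norm whose divergence is $h$ minus its mean. The operator $\mathsf T_a$ preserves solenoidal fields and commutes with rotations. Uniformly in $a$,
\[
\|\mathsf T_a\vp\|_2\le C\|\vp\|_{2,B_{2a}},\qquad\|\nabla\mathsf T_a\vp\|_2\le C(\|\nabla\vp\|_{2,B_{2a}}+\|\vp\|_{6,B_{2a}}).
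\]
As $a\to\infty$, $\mathsf T_a\vp\to\vp$ in each of $\HH,\D,\X$ to which $\vp$ belongs.

\begin{definition}
A $T$-periodic triple $(u,\chi,\theta)$ is a \emph{$T$-periodic solution} of \eqref{body} if
\begin{enumerate}
\item[(i)] $u\in L^\infty(0,T;\X)+L^2(0,T;\D)$, and $t\mapsto\int_0^tu$ is continuous with values in $\D$;
\item[(ii)] $\chi,\theta\in H^1_{\rm loc}(\R)$, $\dot\chi=Q\xi_u-V$ and $\dot\theta=\omega_u=:\omega$;
\item[(iii)] for all $\vp\in\D_c$, in the sense of distributions on $\R$,
\begin{equation}\label{weak}
\frac d{dt}\Big[\la u,\vp\ra-b\cdot\ell(\vp)+\nu\Big(\nabla\!\int_0^t\!u,\nabla\vp\Big)\Big]-\n(u,\vp,u)+\mathsf s(\vp)=\omega b^\perp\cdot\ell(\vp).
\end{equation}
\end{enumerate}
If in addition $u\in L^2(0,T;\D)$, we call it a \emph{$T$-periodic weak solution}.
\end{definition}

Condition (i) imposes the no-slip condition on every time average of $u$. Weak solutions are those with finite dissipation, which is the class used in \cite{BG,BGP}.

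Let $\hat V_n$ be the Fourier coefficient of $V$ at the frequency $\tau_n=2\pi n/T$, and put
\[
\W:=\int_0^T|V|^2\le T,\qquad\|V\|_{H^{1/4}}^2:=\W+\int_0^1\|V(\cdot+s)-V\|_{L^2(0,T)}^2\frac{ds}{s^{3/2}} .
\]
The second quantity is comparable to $T\sum_n(1+|\tau_n|)^{1/2}|\hat V_n|^2$, uniformly in $T$. In the three theorems below, $V:\R\to\R^3$ is measurable and $T$-periodic, with $|V|\le1$.

\begin{theorem}\label{A}
For every $T>0$ and every such $V$ there is a $T$-periodic solution, with $u=U+v$, such that
\begin{gather}
\int_0^T\big(\|U\|_\X^2+\|\nabla v\|_2^2+|\dot\chi|^2+|\dot\theta|^2\big)\le C\W,\label{A1}\\
\frac1T\int_0^T(|\chi|+|\theta|)\le C\Big(\frac\W T\Big)^{1/2}\le C,\qquad\osc\chi+\osc\theta\le C(T\W)^{1/2}\le CT,\label{A2}\\
\|\chi\|_\infty+\|\theta\|_\infty\le C\Big[\Big(\frac\W T\Big)^{1/2}+\W^{1/2}+\W^{2/3}\Big].\label{A3}
\end{gather}
If $V\in H^{1/4}$, it is a weak solution, and $\int_0^T\|\nabla u\|_2^2\le C\|V\|^2_{H^{1/4}}$.
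\end{theorem}

\begin{theorem}\label{B}
Suppose that, for some unit vector $e$, some $c_0\in(0,1]$ and some $L\ge0$,
\begin{equation}\label{drift}
\int_s^tV\cdot e\ge c_0(t-s)-L\qquad\text{for all }s\le t.
\end{equation}
Then Theorem \ref{A} holds, with constants depending also on $c_0$, for a solution that satisfies in addition
\[
\|\chi\|_{W^{1,\infty}}+\|\theta\|_{W^{1,\infty}}\le C(c_0)\,(1+L)^{1/2}.
\]
In particular, if $V\cdot e\ge c_0$, one constant bounds the amplitude for all periods and all waveforms.
\end{theorem}

\begin{theorem}\label{C}
{\rm(a)} Let $m\ne|\Omega_0|$. A $T$-periodic weak solution exists if and only if $V\in H^{1/4}$.

{\rm(b)} Let $V=V_0(t/T)$, with $V_0$ nonconstant and $1$-periodic. The solutions constructed for Theorem \ref{A} satisfy $\liminf_{T\to0}T^{-1}(\osc\chi+\osc\theta)>0$.
\end{theorem}

\begin{remark}
The right-hand side of \eqref{A3} is at most $C(1+T^{2/3})$, and it is dominated by \eqref{old} whenever $\mathcal V\ge1$. Its first term accounts for the static deflection. If the mean of $V$ has modulus at least $c_0$, then \eqref{drift} holds with $L=2T$, and the exponent $2/3$ improves to $1/2$. Functions of bounded variation belong to $H^{1/4}$. Finally, the hypothesis in Theorem \ref{C}(a) cannot be dropped: if $\mu=0$ and $\mathsf c=0$, our construction gives $U=0$, hence a weak solution, for every $V$.
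\end{remark}

The proofs run as follows. The field $U$ is a potential flow corrected by a Stokes layer. It carries all the roughness of $V$, and the layer has finite dissipation when $V\in H^{1/4}$. The remainder $v$ satisfies an energy balance that contains no derivative of $V$. Proposition \ref{key} shows that the source term of this balance is, up to a time derivative, a small fraction of the dissipation plus a term controlled by $V$. The proposition uses only finitely many test functions, so it applies to Galerkin approximations, and degree theory gives Theorem \ref{A}. For Theorem \ref{B} we localize the energy balance with a weight that follows the liquid back upstream, where it has no energy. Theorem \ref{C} compares two expressions for the response of the body at high frequency.

\section{The linear response}\label{s3}
Let $\mathcal A$ be the nonnegative self-adjoint operator in $\HH$ associated with the form $\nu(\nabla\cdot,\nabla\cdot)$ on $\HH\cap\D$. Spaces are complexified when needed, and forms are extended bilinearly. Let $\mathcal Z\subset\HH$ be the four-dimensional space of Riesz representatives of the linear functions of $(\xi_\vp,\omega_\vp)$. In particular, define $Z_b\in\mathcal Z$ by
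\[
\la Z_b,\vp\ra=b\cdot\ell(\vp),\qquad\vp\in\HH .
\]
Each $Z\in\mathcal Z$ is orthogonal to the solenoidal fields supported in $\Omega$. So in $\Omega$ it is the gradient of a harmonic function with Neumann datum $r_Z\cdot n$, which has zero flux. Hence $Z|_\Omega\in W^{1,q}(\Omega)$ for $1<q<\infty$, and $\nabla^lZ=O(|x|^{-3-l})$ at infinity. In particular $Z\in\X$, and its defining identity extends to $\vp\in\D$. In general $Z$ has a tangential jump on $\partial\Omega$.

Let $d(x):=\operatorname{dist}(x,\Omega_0)$. It is of class $C^2$ in a collar $\{x\in\overline\Omega:d\le d_0\}$. Fix $R_0\ge1$ with $\{d\le d_0\}\subset B_{R_0}$, and put $R_1=6R_0$.

\begin{lemma}\label{res}
Let $Z\in\mathcal Z$, $\|Z\|_2\le1$, $|z|\ge1$ and $|\arg z|\le3\pi/4$. Then $W_z:=z(z+\mathcal A)^{-1}Z$ satisfies
\[
\|W_z\|\le C|z|^{1/4},\qquad\|Z-W_z\|_\X+\max_{l=0,1}\sup_{|x|\ge R_1}|x|^{3+l}|\nabla^l(Z-W_z)|\le C|z|^{-1/8}.
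\]
\end{lemma}

\begin{proof}
\emph{The layer.} Extend $(Z|_\Omega-r_Z)\times\nabla d$ harmonically from $\partial\Omega$ to $\Omega\cap B_{R_0}$, with zero data on $\partial B_{R_0}$. Multiply the extension by a cut-off function supported in the collar. The resulting field $P$ belongs to $H^1(\Omega)\cap L^\infty$, and $d\,\nabla^2P\in L^2$ by Caccioppoli's inequality. The field $G:=\nabla d\times P\in H^1(\Omega)\cap L^\infty$ equals $Z|_\Omega-r_Z$ on $\partial\Omega$.

Let $\sigma=(z/\nu)^{1/2}$, so that $\operatorname{Re}\sigma\ge|z|^{1/2}/C$, and let $F=(1-e^{-\sigma d})/\sigma$. Define $Y=0$ in $\Omega_0$ and
\[
Y:=\curl(FP)=e^{-\sigma d}G+F\curl P\quad\text{in }\Omega .
\]
We have $|F|\le\min(d,2/|\sigma|)$ and $|\nabla F|\le1$. Thus $F\curl P$ is bounded in $H_0^1(\Omega)$, and is $O(|z|^{-1/2})$ in $L^2$. It follows that
\[
Z-Y\in\HH\cap\D,\qquad\|Z-Y\|\le C|z|^{1/4},\qquad\|Y\|_\X\le C|z|^{-1/8}.
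\]

\emph{The remainder.} For $\vp\in\HH\cap\D$, the field $\varrho:=W_z-(Z-Y)$ satisfies
\begin{align*}
z\la\varrho,\vp\ra+\nu(\nabla\varrho,\nabla\vp)&=z(Y,\vp)-\nu(\nabla(Z-Y),\nabla\vp)\\
&=\int_\Omega\big[ze^{-\sigma d}G\cdot\vp+\nu\nabla e^{-\sigma d}\cdot\nabla(G\cdot\vp)\big]+O\big(|z|^{1/2}\|\vp\|_2+\|\vp\|\big).
\end{align*}
After an integration by parts, the last integral becomes
\[
\nu\sigma\int_\Omega e^{-\sigma d}\Delta d\;G\cdot\vp+\nu\sigma\int_{\partial\Omega}G\cdot r_\vp=O(|z|^{1/2}\|\vp\|_2).
\]
Taking $\vp=\bar\varrho$ and using $|\arg z|\le3\pi/4$, we get $|z|^{1/2}\|\varrho\|_2+\|\varrho\|\le C$. Hence $\|\varrho\|_4\le C|z|^{-1/8}$.

\emph{Decay.} Outside the collar and the body, $\Gamma:=\curl\varrho$ solves $z\Gamma=\nu\Delta\Gamma$. So
\[
|z|\|\psi\Gamma\|_2^2+\|\psi\nabla\Gamma\|_2^2\le C\||\nabla\psi|\Gamma\|_2^2
\]
for Lipschitz $\psi$ with compact support in $\{|x|\ge R_0\}$, and the same holds for the derivatives of $\Gamma$. Apply this inductively with truncations of $(|x|-R_0)_+^j$. We find that every Schwartz seminorm of $(1-\zeta_{2R_0})\Gamma$ is $O(|z|^{-1/2})$.

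In particular $\Gamma$ is integrable. It is also solenoidal, so $\int\Gamma=0$. With $\mathsf k=\nabla(4\pi|x|)^{-1}$, the Biot--Savart law therefore reads
\[
\varrho(x)=\int(\mathsf k(x-y)-\mathsf k(x))\times\Gamma(y)\,dy.
\]
Let $|x|\ge R_1$ and $l=0,1$. The Schwartz part of $\Gamma$ contributes $O(|z|^{-1/2}|x|^{-3-l})$ to $\nabla^l\varrho(x)$. After an integration by parts, $\zeta_{2R_0}\curl\varrho$ contributes $O(\|\varrho\|_2|x|^{-3-l})$. Since $Z-W_z=Y-\varrho$, the lemma follows.
\end{proof}

For $\kappa\ge4$ and a bounded $T$-periodic $b$, we define
\begin{equation}\label{U}
K(t):=\int_0^\infty e^{-\kappa s}\mathcal Ae^{-s\mathcal A}Z_{b(t-s)}\,ds,\qquad U:=Z_b-K .
\end{equation}

\begin{lemma}\label{lift}
With $C$ independent of $\kappa$, for $q=2,\infty$, $l=0,1$ and $|x|\ge R_1$,
\begin{equation}\label{Kest}
\|K\|_{L^q(0,T;\X)}\le C\kappa^{-1/8}\|b\|_{L^q(0,T)},\qquad|\nabla^lK|+|\nabla^lU|\le C\|b\|_\infty|x|^{-3-l}.
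\end{equation}
Moreover, $\int_0^tU$ is continuous in $\D$, $\|U\|_{L^2(0,T;\D)}\le C_\kappa\|b\|_{H^{1/4}}$, and
\begin{equation}\label{Ueq}
\frac d{dt}\Big[\la U,\vp\ra-b\cdot\ell(\vp)+\nu\Big(\nabla\!\int_0^t\!U,\nabla\vp\Big)\Big]=\kappa\la K,\vp\ra,\qquad\vp\in\D_c .
\end{equation}
\end{lemma}

\begin{proof}
We have $\mathcal Ae^{-s\mathcal A}Z=(2\pi i)^{-1}\int e^{zs}(Z-W_z)\,dz$, along the rays $z=2+re^{\pm3\pi i/4}$. By Lemma \ref{res}, both its norm in $\X$ and its weighted supremum are at most $Ce^{2s}s^{-7/8}\|Z\|_2$. Young's inequality gives \eqref{Kest}.

With $z_n=\kappa+i\tau_n$, the Fourier coefficients of $U$ are $\hat U_n=z_n(z_n+\mathcal A)^{-1}Z_{\hat b_n}$. Thus $\|\hat U_n\|\le C|z_n|^{1/4}|\hat b_n|$. This gives the bound in $L^2(0,T;\D)$, and also $\sum_{n\ne0}\|\hat U_n\|/|\tau_n|<\infty$, which yields the continuity. Finally, the Fourier coefficients of \eqref{Ueq} are the resolvent equations for $\hat U_n$.
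\end{proof}

\section{The power supplied by the stream}\label{s4}
We look for $u=U+v$, where $U$ is given by \eqref{U} with $b=Q^\top(\theta)V$. Thus $U$ depends on the unknown $\theta$. For a parameter $\delta\in[0,1]$, put $\nu_\delta(t):=\nu+\delta\|v(t)\|^2$ and consider
\begin{equation}\label{v}
\begin{gathered}
\frac d{dt}\la v,\vp\ra+\nu_\delta(\nabla v,\nabla\vp)+\delta\la v,\vp\ra-\n(u,\vp,u)+\mathsf s(\vp)=\omega b^\perp\cdot\ell(\vp)-\kappa\la K,\vp\ra,\\
\dot\chi=Q\xi_u-V,\qquad\dot\theta=\omega=\omega_u .
\end{gathered}
\end{equation}
For $\delta=0$ this is \eqref{weak}, by \eqref{Ueq}. The case $\delta>0$, with the viscosity of Ladyzhenskaya and Lions \cite{Li}, is needed only in Section \ref{s6}.

Let $E:=\frac12(\la v,v\ra+\mathbb A\chi\cdot\chi+k\theta^2)$. Whenever $\vp=v$ is allowed, we obtain
\begin{gather}
\dot E+\nu_\delta\|v\|^2+\delta\la v,v\ra=\mathsf p(v),\label{energy}\\
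\mathsf p(v):=\n(U+v,v,U)+\omega b^\perp\cdot\ell(v)-\kappa\la K,v\ra+\mathsf s(U)-\mathbb A\chi\cdot V .\notag
\end{gather}
Put $f:=|V|+\|K\|_\X$. By \eqref{Kest}, uniformly in $\kappa$,
\[
\|U\|_\X\le Cf,\qquad f\le C,\qquad\int_0^Tf^2\le C\W.
\]
We write $[g](t):=\int_{t-1}^{t+1}g$.

\begin{proposition}\label{key}
For every $\ep\in(0,1)$ there are $\kappa\ge4$, $\delta_0>0$, $C_\ep$ and a finite set $\mathcal F\subset\D_c$, all independent of $T$ and $V$, with the following property. Let $0\le\delta\le\delta_0$. Let $(v,\chi,\theta)$ be $T$-periodic, with $v\in L^4(0,T;\D)$, and satisfy \eqref{v} for $\vp\in\mathcal F$. Let $\tilde v\in L^4(0,T;\D)$ be $T$-periodic and equal to $v$ on $\Omega_0$ and on the supports of the elements of $\mathcal F$. Then, with
\[
g:=f+\|\tilde v\|+\delta^{3/8}\|v\|^{3/2},
\]
we have almost everywhere
\begin{gather}
|\chi|+|\theta|\le\ep[g^2]+C_\ep[g],\label{spring}\\
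|\mathsf p(\tilde v)|+\dot\Psi\le\ep(g^2+[g^2])+C_\ep f^2,\label{power}
\end{gather}
where $\Psi$ is absolutely continuous, $T$-periodic, and $|\Psi|\le C_\ep\sum_{\vp\in\mathcal F}|\la v,\vp\ra|$.
\end{proposition}

The proof uses two families of test functions. The first consists of Leray--Hopf fields with a normalized vector potential. Let $r=\xi+\beta x^\perp$. Let $\eta=\eta(d)$ be a cut-off function with values in $[0,1]$, equal to $1$ for $d$ near $0$ and to $0$ for $d\ge h$, where $h\le d_0$. Fix a polynomial field with curl equal to $r$, and add a constant vector to it to obtain a field $A$ with $\int_{\R^3}\eta A=0$. The added vector is bounded independently of $\eta$. Put
\begin{equation}\label{H}
H:=\curl(\eta A)\in\D_c,\qquad\n_0(v;r):=\omega_v\big(\ell(v)^\perp\cdot\xi-\beta\,\xi_v^\perp\cdot\mathsf c\big).
\end{equation}

\begin{lemma}\label{hopf}
We have $r_H=r$, and for all $v\in\D$,
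\begin{align*}
|\n(v,v,H)-\n_0(v;r)|&\le C\|dH\|_\infty\|v\|^2,\\
|\la v,H\ra-\xi\cdot\ell(v)|&\le C\|dH\|_2\|v\|\qquad\text{if }\beta=0 .
\end{align*}
For given $r$, the choice of $\eta$ can make both norms of $dH$ arbitrarily small.
\end{lemma}

\begin{proof}
An affine field has constant curl, so it is orthogonal to $H$ in $L^2(\R^3)$. With $v'=v-r_v$ we therefore have
\begin{align*}
\n(v,v,H)&=(v'\cdot\nabla v+\omega_vv'^\perp,H)_\Omega+\omega_v\big(m\xi_v^\perp\cdot\xi-(r_v^\perp,r)_{\Omega_0}\big),\\
\la v,H\ra&=(v',H)_\Omega+\big(m\xi_v\cdot\xi+J\omega_v\beta-(r_v,r)_{\Omega_0}\big).
\end{align*}
The last terms equal $\n_0(v;r)$ and, if $\beta=0$, $\xi\cdot\ell(v)$. The first terms are estimated by Hardy's inequality $\|v'/d\|_2\le C\|v\|$ in the collar. Hopf's logarithmic cut-off satisfies $d|\nabla\eta|\le h$, and then $d|H|\le C_rh$.
\end{proof}

\begin{lemma}\label{coord}
There are $\vp_1,\vp_2,\ldots\in\D_c$, vanishing on $\Omega_0$, such that $y_i(v):=\la v,\vp_i\ra$ are the coordinates of $v$ in an orthonormal basis of $\D$.
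\end{lemma}

\begin{proof}
Suppose that $v\in\D$ and $(v,\curl\psi)=0$ for all $\psi\in C_0^\infty(\Omega)$. Then $\curl v=2\omega_ve_1\mathbf 1_{\Omega_0}$. This field is solenoidal only if $\omega_v=0$. Hence $v$ is harmonic, and so $v=0$. The functionals $\la\cdot,\curl\psi\ra$ are therefore dense in the dual of $\D$, and we apply the Gram--Schmidt procedure to them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take $\kappa=4\ep^{-8}$. It suffices to prove \eqref{power} with $C\sqrt\ep$ in place of $\ep$. For a test function $\vp$ put into $\mathcal F$, equation \eqref{v} gives
\begin{equation}\label{star}
\Big|\frac d{dt}\la\tilde v,\vp\ra+\n(\tilde v,\tilde v,\vp)+\mathsf s(\vp)\Big|\le C_{\vp,\kappa}(g+\delta^{1/4}g^2),\qquad|\dot\chi|+|\dot\theta|\le Cg .
\end{equation}
We use finitely many $\vp$. After each choice we decrease $\delta_0$, so that the term $C_{\vp,\kappa}\delta^{1/4}g^2$ is as small a multiple of $g^2$ as required. From now on we write $v$ for $\tilde v$.

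\medskip\noindent\emph{Step 1: the springs.} We prove \eqref{spring} with an arbitrary $\alpha>0$ in place of $\ep$, keeping $\kappa$ fixed. Take fields $H_j$ from Lemma \ref{hopf}, with $r=e_j$ and errors at most $\alpha$. Put $P:=(\la v,H_j\ra)_{j=1,2,3}$. Then $|P-\ell(v)|\le C\alpha g$. Since $\frac d{dt}(QP)=Q(\dot P+\omega P^\perp)$ and $\omega=\omega_v+O(f)$, \eqref{star} gives
\[
\Big|\frac d{dt}(QP)+\mathbb A\chi\Big|\le C\alpha g^2+C_\alpha g .
\]
Convolve with a smooth probability density $\rho$ supported in $(-1,1)$. Both $|\dot\rho*(QP)|$ and $|\chi-\rho*\chi|$ are at most $C[g]$. This proves the bound for $\chi$.

For $\theta$ we choose $r^\pm=\xi^\pm\pm x^\perp$ so that $\n_0(v;r^\pm)\ge-\alpha\|v\|^2$. If $\mu\ne0$, the choice $\xi^\pm=\pm\mathsf c/\mu$ gives $\n_0=0$. If $\mu=0$, the choice $\xi^\pm=-\lambda\mathsf c^\perp$ gives
\[
\n_0=\lambda\omega_v^2|\mathsf c|^2\mp\omega_v\xi_v^\perp\cdot\mathsf c\ge-|\xi_v|^2/(4\lambda),
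\]
and we take $\lambda$ large. With suitable corresponding fields $H^\pm$,
\[
\frac d{dt}\la v,H^\pm\ra\pm k\theta\le3\alpha g^2+C_\alpha(g+|\chi|).
\]
We convolve as before, and use the bound for $\chi$ with a smaller value of $\alpha$.

\medskip\noindent\emph{Step 2: reduction to finite dimensions.} Define
\[
\mathcal N_j(v):=\n(v,v,Z_{e_j})-\omega_v\ell(v)^\perp\cdot e_j .
\]
We use $U=Z_b-K$, $b^\perp\cdot\ell=-b\cdot\ell^\perp$, \eqref{tri}, \eqref{Kest} and Step 1 to get
\begin{equation}\label{red}
\begin{aligned}
|\mathsf p(v)|&\le\sum_j|b||\mathcal N_j(v)|+C\ep g^2+C\kappa fg+Cf(|\chi|+|\theta|)\\
&\le\sum_j|b||\mathcal N_j(v)|+C\ep(g^2+[g^2])+C_\ep f^2 .
\end{aligned}
\end{equation}
Fix $j$. The quadratic form $\mathcal N_j$ is given by a compact operator on $\D$. This follows from Rellich's theorem, once $Z_{e_j}$ is approximated by bounded fields of bounded support in the norm $\|\cdot\|_\X$. Hence there are $N=N(\ep)$ and a quadratic form $q$ in $y=(y_1(v),\dots,y_N(v))$ such that
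\[
|\mathcal N_j(v)-q(y)|\le\ep\|v\|^2,\qquad|q(y)|\le C|y|^2,\qquad|\nabla q(y)|\le C|y|,\qquad|y|\le\|v\| .
\]
Here $C$ does not depend on $\ep$. By \eqref{star}, $|\dot y|\le C_1(g+g^2)$ for some $C_1=C_1(\ep)\ge1$. Put $\alpha:=\ep/C_1$.

By Lemma \ref{res} and truncation, $Z_{e_j}$ can be approximated in $\X$ by some $Z'\in\D_c$. Let $\psi:=Z'-H$, with $H$ as in \eqref{H} for $r=e_j$. Recall that $\la v,Z_{e_j}\ra=e_j\cdot\ell(v)$. By \eqref{tri} and Lemma \ref{hopf}, we can arrange that
\[
|\la v,\psi\ra|\le\alpha\|v\|,\qquad|\n(v,v,\psi)-\mathcal N_j(v)|\le\ep\|v\|^2\qquad\text{for all }v\in\D .
\]
Put $s(t):=\la v(t),\psi\ra$. We apply \eqref{star} to $\psi$, and estimate $\mathsf s(\psi)$ by Step 1:
\begin{equation}\label{ode}
|s|\le\alpha g,\qquad|\dot s+q(y)|+\alpha|\dot y|\le C\ep(g^2+[g^2])+C_\ep(g+[g]).
\end{equation}

\medskip\noindent\emph{Step 3: the corrector.} By \eqref{ode}, $-q(y)$ is essentially the derivative of a quantity that is very small compared with $g$. We exploit this through
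\[
\Phi(s,y):=\int_0^s\frac{q(y)}{D(s',y)}\,ds',\qquad D(s,y):=\Lambda^2+|y|^2+\frac{s^2}{\alpha^2},
\]
where $\Lambda$ is a large constant. We have $|\Phi|\le C|s|$, $|\partial_s\Phi|\le C|y|^2/(\Lambda^2+|y|^2)$, and
\[
|\nabla_y\Phi|\le C\int_0^\infty\frac{|y|\,ds'}{D(s',y)}\le\frac{C\alpha|y|}{(\Lambda^2+|y|^2)^{1/2}} .
\]
Consequently, if $\Lambda=\Lambda(\ep)$ is large enough,
\begin{align*}
\frac d{dt}\Phi+\frac{q^2}D&=(\dot s+q)\,\partial_s\Phi+\nabla_y\Phi\cdot\dot y\\
&\le C\min\Big(1,\frac g\Lambda\Big)\big(|\dot s+q|+\alpha|\dot y|\big)\le C\ep(g^2+[g^2]).
\end{align*}
Since $D\le\Lambda^2+2g^2$ and $|b|\le\min(1,f)$, we conclude that
\[
|b||q|\le\ep^{-1/2}\frac{q^2}D+\ep^{1/2}|b|^2D\le-\ep^{-1/2}\frac d{dt}\Phi+C\sqrt\ep\,(g^2+[g^2])+\Lambda^2f^2 .
\]
We insert this in \eqref{red}, and let $\Psi$ be the sum over $j$ of the functions $\ep^{-1/2}\Phi$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s5}
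\subsection{Step 1: Periodic Galerkin solutions}
Fix a small $\ep$, and take $\kappa,\delta_0,\mathcal F$ from Proposition \ref{key}. Choose increasing finite-dimensional spaces $\D_n\subset\D_c$ that contain $\mathcal F$. We require that their union contain all the $\vp_i$, and also, for each ball, a dense subset of the elements of $\D$ supported in that ball. Notice that every rigid field $\xi+\beta x^\perp$ equals $r_\vp$ for some $\vp\in\D_n$.

Let $\delta\in[0,\delta_0]$. Let $(v,\chi,\theta)$ be a continuous $T$-periodic solution of \eqref{v} with $v(t),\vp\in\D_n$. Then \eqref{energy} holds. Take $\tilde v=v$, so that $g^2\le C(f^2+\nu_\delta\|v\|^2)$. Integrating \eqref{energy} and \eqref{power} over a period, we find
\[
\int_0^T\big(\nu_\delta\|v\|^2+\delta\la v,v\ra\big)\le\int_0^T|\mathsf p(v)|\le3\ep\int_0^Tg^2+C_\ep\W .
\]
For $\ep$ small enough, depending only on the physical parameters, it follows that
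\begin{equation}\label{apr}
\int_0^T\big(g^2+\nu_\delta\|v\|^2+\delta\la v,v\ra+|\mathsf p(v)|\big)\le C\W .
\end{equation}
This gives \eqref{A1}. Together with \eqref{spring} and $\W\le T$, it also gives \eqref{A2}.

Next put $\mathsf a:=|(\chi,\theta)|$. By \eqref{spring} and $[g]^2\le2[g^2]$, we have $\min(\mathsf a,\mathsf a^2)\le C[g^2]$. So, with $\Theta(s):=\int_0^s\min(r,r^{1/2})\,dr$,
\[
\osc\Theta(\mathsf a)\le\int_0^T\big(\min(\mathsf a,\mathsf a^2)+|\dot{\mathsf a}|^2\big)\le C\W .
\]
Since $\Theta$ is convex and $\Theta(0)=0$, we get $\max\mathsf a\le\min\mathsf a+\Theta^{-1}(C\W)$. By \eqref{A2}, this is \eqref{A3}.

It remains to show that such solutions exist. Write the Galerkin system for $Y=(v,\chi,\theta)$ as $\dot Y=\mathsf LY+\mathsf N_V(Y)$, where $\mathsf L$ is the linearization at $Y=0$, $V=0$. A periodic solution of $\dot Y=\mathsf LY$ has $v=0$ by its energy balance. Then $\chi=0$ and $\theta=0$, because $r_\vp$ is arbitrary. Thus $\partial_t-\mathsf L$ is invertible from periodic $H^1$ functions onto $L^2(0,T)$.

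By \eqref{Kest}, the maps $(\partial_t-\mathsf L)^{-1}\mathsf N_{\lambda V}$, $0\le\lambda\le1$, form a compact homotopy on the space of continuous periodic functions. The estimates above bound their fixed points in $L^2$, and the equations then bound them in $W^{1,1}$. For $\lambda=0$ the only fixed point is $0$, by \eqref{A1} and \eqref{A3}. Its index is $1$, since $\mathsf N_0(Y)=O(|Y|^2)$. By the homotopy invariance of the Leray--Schauder degree, there is a solution $(v_n,\chi_n,\theta_n)$ for $\lambda=1$.

\subsection{Step 2: Passage to the limit}\label{limit}
Along a subsequence, $v_n\rightharpoonup v$ in $L^2(0,T;\D)$, and $(\chi_n,\theta_n)\to(\chi,\theta)$ uniformly and weakly in $H^1$. Hence $b_n\to b$ in $L^\infty$, and $K_n\to K$, $U_n\to U$ in $L^\infty(0,T;\X)$.

By \eqref{star} and \eqref{apr}, each sequence $y_i(v_n)$ is bounded in $W^{1,1}$ for large $n$. It therefore converges in $L^2(0,T)$. For any ball $B$, the embedding of $\D$ in $L^4(B)$ is compact. So for every $\alpha>0$ there are $N$ and $C_\alpha$ with
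\[
\|w\|_{4,B}\le\alpha\|w\|+C_\alpha\sum_{i\le N}|y_i(w)|,\qquad w\in\D .
\]
It follows that $v_n\to v$ in $L^2(0,T;L^4(B))$. We now take $\delta=0$ and pass to the limit in \eqref{v}. By density, the limit equation holds for all $\vp\in\D_c$. By Lemma \ref{lift}, $u=U+v$ gives a $T$-periodic solution, and it satisfies \eqref{A1}--\eqref{A3}.

Finally, since $|V|\le1$ and $b=Q^\top V$,
\begin{equation}\label{bV}
\big|\,\|b(\cdot+s)-b\|_{L^2}-\|V(\cdot+s)-V\|_{L^2}\big|\le s\|\dot\theta\|_{L^2}.
\end{equation}
With \eqref{A1} this gives $\|b\|_{H^{1/4}}\le C\|V\|_{H^{1/4}}$. The last statement of the theorem follows from Lemma \ref{lift}.\qed

\section{Streams with a drift: proof of Theorem \ref{B}}\label{s6}
We use a moving weight, in the spirit of the monotonicity formulas of Martel and Merle \cite{MaMe}. Before localizing, we subtract a harmonic field from the velocity, in the spirit of Wolf's local pressure \cite{Wo}. The number $\ep$ of Proposition \ref{key} will be decreased below, in dependence on $c_0$. Until the end of the section, $\delta\in(0,\delta_0]$.

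\subsection{Energy identities for the regularized problem}
Let $\mathbb P$ be the Leray projector in $\R^3$, $\mathsf T:=\mathsf T_{R_1}$, and $B:=B_{4R_1}$. The $L^2$-adjoint of $\mathsf B_{R_1}$ maps a force to a Stokes pressure, and so gains one derivative. Hence $\mathsf T^*$ is bounded in $H^{-1}$, $L^2$ and $H^1$. Set
\[
h:=\mathbb P\mathsf T^*v,\qquad w:=v-h,\qquad\mathcal Lv:=x^\perp\cdot\nabla v-v^\perp .
\]
Then $\|h\|_2\le C\|v\|_{2,B}$ and $\|h\|_{H^1}\le C\|v\|_{H^1(B)}$. Moreover, $h$ is harmonic for $|x|>2R_1$, and
\begin{equation}\label{h}
|\nabla^lh|\le C\|v\|_{2,B}|x|^{-3-l}\ \text{ for }|x|\ge3R_1,\qquad\big|\la v,v\ra-\|w\|_2^2\big|\le C\|v\|_{2,B}^2 .
\end{equation}
By the \emph{non-rotating frame} we mean the one in which a field $v$ is replaced by $Qv(Q^\top x)$. This change turns $\partial_t-\omega\mathcal L$ into $\partial_t$, and it commutes with $\mathbb P$ and $\mathsf T$.

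\begin{lemma}\label{reg}
Problem \eqref{v}, for all $\vp\in\D_c$, has a $T$-periodic solution with $v\in L^\infty(0,T;\HH)\cap L^4(0,T;\D)$. It satisfies \eqref{A1}--\eqref{A3}, \eqref{energy} and \eqref{apr}. In the non-rotating frame, $w\in L^4(0,T;H^1)$ and $\partial_tw\in L^{4/3}(0,T;H^{-1})$.
\end{lemma}

\begin{proof}
By \eqref{energy} and \eqref{apr}, the Galerkin solutions are bounded in the stated class. They converge as in Section \ref{limit}, and $\|v_n\|^2v_n\rightharpoonup\Xi$ in $L^{4/3}(0,T;\D)$. The limit solves \eqref{v} with $\nu v+\delta\Xi$ in place of $\nu_\delta v$. Now
\[
\n(u,v,\vp)+\omega(\mathcal Lv,\vp)=((u-\xi_u)\cdot\nabla v,\vp)+\omega\big(m\xi_v^\perp\cdot\xi_\vp-(v^\perp,\vp)_{\Omega_0}\big).
\]
The right-hand side is continuous in $\vp\in\HH\cap\D$ and vanishes for $\vp=v$. So the limit equation has the form
\begin{equation}\label{F}
\frac d{dt}\la v,\vp\ra=\mathsf F(\vp)+\omega(\mathcal Lv,\vp),\qquad\mathsf F\in L^{4/3}(0,T;(\HH\cap\D)'),
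\end{equation}
and it extends to $\vp\in\X\cap\D$. We claim that $\frac12\frac d{dt}\la v,v\ra=\mathsf F(v)$.

For solenoidal $\vp$ we have $(w,\vp)=\la v,\vp-\mathsf T\vp\ra$. Using rotating test functions in \eqref{F}, we get the stated regularity of $w$, and $\frac12\frac d{dt}\|w\|_2^2=\mathsf F(w-\mathsf Tw)$.

Next let $\mathcal Sv:=v-(w-\mathsf Tw)=h+\mathsf Tw$. The operator $\mathcal S$ maps $\HH\cap\D$ boundedly into $\X\cap\D$, and it is symmetric for both $\la\cdot,\cdot\ra$ and $(\cdot,\cdot)$. Mollification in time gives
\[
\tfrac12\tfrac d{dt}\la v,\mathcal Sv\ra=\mathsf F(\mathcal Sv)+\omega(\mathcal Lv,\mathcal Sv).
\]
The operator $\mathcal L$ generates the rotations, and these commute with $\mathcal S$. Hence $(\mathcal Lv,\mathcal Sv)=0$ for solenoidal $v\in C_0^\infty(\R^3)$, and by continuity for all solenoidal $v\in H^1$. Since $\la v,v\ra=\|w\|_2^2+\la v,\mathcal Sv\ra$, the claim follows.

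Thus \eqref{energy} holds with $(\nabla\Xi,\nabla v)$ in place of $\|v\|^4$. The local strong convergence and the decay in \eqref{Kest} give $\int_0^T\mathsf p(v_n)\to\int_0^T\mathsf p(v)$. Comparing the integrated energy balances, we find
\[
\limsup_n\int_0^T\|v_n\|^4\le\int_0^T(\nabla\Xi,\nabla v)\le\liminf_n\|v_n\|^3_{L^4(0,T;\D)}\,\|v\|_{L^4(0,T;\D)} .
\]
Hence $v_n\to v$ strongly in $L^4(0,T;\D)$, and $\Xi=\|v\|^2v$.
\end{proof}

From now on we work in the non-rotating frame, without changing the notation. Let
\[
\gamma:=\dot\chi+V,\qquad\mathcal R:=(-\Delta)^{-1}\Div\Div,\qquad p_0:=\mathcal R(u\otimes u).
\]
For $\vp$ vanishing on $B_{R_1}$ we have $\mathsf F(\vp)=(F-\delta v,\vp)$, where
\[
F:=\nu_\delta\Delta v-\Div(u\otimes u)+\gamma\cdot\nabla u+\omega\mathcal LU-\kappa K\in H^{-1}(\R^3).
\]
All the terms of $F$ except the second are solenoidal. Hence $\partial_tw+\delta w=F-\nabla p_0-\mathbb P\mathsf T^*F$. For $|x|>3R_1$ this reads
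\begin{gather*}
\partial_tw+\delta w+(u-\gamma)\cdot\nabla w-\nu_\delta\Delta w+\nabla p_0=G,\\
G:=-(u-\gamma)\cdot\nabla(h+U)+\omega\mathcal LU-\kappa K-\mathbb P\mathsf T^*F .
\end{gather*}
Let $\dd_0:=1+\|v\|_{H^1(B)}$. The distribution $\mathsf T^*F$ is supported in $\overline{B_{2R_1}}$, and its $H^{-1}$ norm is at most $C_\kappa\nu_\delta\dd_0^2$. With \eqref{Kest} and \eqref{h}, we get
\begin{equation}\label{G}
|G|\le C_\kappa\big(\nu_\delta\dd_0^2|x|^{-3}+\dd_0|v||x|^{-4}\big).
\end{equation}
Let $\psi(x,t)$ vanish on $B_{3R_1}$, with $\psi,\partial_t\psi,\nabla\psi,\Delta\psi$ bounded. By Lemma \ref{reg} we may test with $\psi w$:
\begin{equation}\label{LE}
\begin{aligned}
\frac12\frac d{dt}\int\psi|w|^2+\int\psi\big(\nu_\delta|\nabla w|^2+\delta|w|^2\big)={}&\frac12\int(\partial_t\psi-\gamma\cdot\nabla\psi+\nu_\delta\Delta\psi)|w|^2\\
&+\int\Big(\frac{|w|^2}2u+p_0w\Big)\cdot\nabla\psi+\int\psi\,G\cdot w .
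\end{aligned}
\end{equation}

\subsection{The energy in half-spaces}
By \eqref{apr}, we can take $\delta$ so small, depending on $T$, that
\begin{equation}\label{small}
\int_I\big(\delta\|v\|^2+\delta^{3/4}\|v\|^3\big)\le|I|\qquad\text{for every interval $I$ with }|I|\ge1 .
\end{equation}
For $a\ge4R_1$ put $S_a:=\{x\cdot e>-a\}$ and
\[
\mathcal E(a):=\operatorname*{ess\,sup}_t\Big(|\chi(t)|^2+\theta(t)^2+\|v(t)\|_{2,S_a}^2+\int_{t-a}^t\nu_\delta\|\nabla v\|^2_{2,S_a}\Big).
\]
This function is finite and nondecreasing. By \eqref{apr}, $\limsup_{a\to\infty}\mathcal E(a)/a\le C_0$, with $C_0$ independent of $T,V,\delta$.

\begin{lemma}\label{boot}
For a suitable $\ep$ there are $M>C_0$ and $a_0$, depending only on $c_0$ and the physical parameters, with the following property. If $a\ge a_0+2L$ and $\mathcal E(a')\le2Ma'$ for all $a'\ge a$, then $\mathcal E(a)\le Ma$.
\end{lemma}

\begin{proof}
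We take $M\ge1$ and $a_0$ large. The constants implicit in $\lesssim$ may depend on $c_0,\ep,M$, but not on $a,L,T,V,\delta$.

\medskip\noindent\emph{Step 1: the weight.} Let $\Pi(t):=\int_0^t(V\cdot e-c_0)$ and $\vartheta(t):=\Pi(t)-\sup_{s\le t}\Pi(s)$. By \eqref{drift},
\[
|\vartheta|\le L,\qquad|\dot\vartheta|\le4,\qquad V\cdot e-\dot\vartheta\ge c_0.
\]
Also $|\chi\cdot e+\vartheta|\le\sqrt{2Ma}+L\le a$. Let $\eta_0$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Fix $t_0$, and for $t\le t_0$ define
\[
\sigma:=a+\frac{c_0}2(t_0-t),\qquad\eta:=\eta_0\Big(\frac{(x+\chi)\cdot e+\vartheta+6a}\sigma\Big),\qquad\phi:=\eta^8 .
\]
The argument of $\eta_0$ is at most $2$ where $\eta_0'\ne0$. Therefore
\begin{equation}\label{sign}
\partial_t\phi-\gamma\cdot\nabla\phi\le0,\qquad|\nabla\phi|\le C\eta^7/\sigma,\qquad|\Delta\phi|\le C\eta^6/\sigma^2 .
\end{equation}
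We always have $\supp\phi\subset\overline{S_{6a}}$. For $t\in[t_0-a,t_0]$, $\phi=1$ on $S_a$. Define $t_1$ by $\sigma(t_1)=14a$. For $t\le t_1$, $\supp\phi\subset\{x\cdot e\ge\sigma/2\}$.

Put $S:=S_{7\sigma}$, $\dd:=1+\|\nabla v\|_{2,S}$ and $\mathsf u:=|u|+|v|+|w|$. Sobolev's inequality in a half-space gives $\dd_0+\|v\|_{6,S}+\|w\|_{6,S}\le C\dd$. Let $I_j$, $j\ge0$, be the time interval on which $\sigma_j:=2^ja\le\sigma\le2\sigma_j$. The hypothesis, \eqref{small} and interpolation give
\begin{equation}\label{hyp}
\begin{gathered}
\|\mathsf u\|_{2,S_r}\lesssim r^{1/2}\ \ (r\ge a),\qquad\int_{I_j}\nu_\delta\dd^2\lesssim\sigma_j,\\
\int_{I_j}\|\mathsf u\|_{3,S}^3\lesssim\sigma_j^{7/4},\qquad\|\mathsf u\|^2_{12/5,S}\lesssim\sigma^{3/4}\dd^{1/2}.
\end{gathered}
\end{equation}
Split $p_0=p'+p''$, with $p':=\mathcal R(\mathbf 1_Su\otimes u)$. Minkowski's inequality and a dyadic sum give
\begin{equation}\label{far}
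\|p''\|_{2,S_{6a}}\le C\int_{\R^3\setminus S}|u|^2|x\cdot e|^{-3/2}\lesssim\sigma^{-1/2}.
\end{equation}

\medskip\noindent\emph{Step 2: the liquid arrives with little energy.} We claim that
\begin{equation}\label{up}
\int\phi|w|^2\lesssim1\qquad\text{at }t=t_1 .
\end{equation}
Let $t_2=t_1-nT$, with $n$ so large that $\int\phi|w|^2\le1$ at $t_2$. This is possible because $w(t_2)=w(t_1)\in L^2$. Put
\[
\mathsf X:=1+\sup_{[t_2,t_1]}\|\eta^4w\|_2^2+\int_{t_2}^{t_1}\|\eta^4\nabla w\|_2^2 .
\]
We use \eqref{LE} with $\psi=\phi$, and integrate its right-hand side over $I_j':=I_j\cap[t_2,t_1]$. By \eqref{hyp}, $\int_{I_j'}\|\nabla(\eta^4w)\|_2^2\lesssim\mathsf X$. On $\supp\eta$ we have $\mathsf u\lesssim|w|+a^{1/2}|x|^{-3}$. By interpolation, therefore,
\[
\int_{I_j'}\|\eta^4\mathsf u\|_3^3\lesssim\mathsf X^{3/2}\sigma_j^{1/4}.
\]
The transport term is nonpositive by \eqref{sign}. The cubic term contributes at most
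\[
\frac C{\sigma_j}\int_{I_j'}\|\eta^4\mathsf u\|_3^{7/4}\|\mathsf u\|_{3,S}^{5/4}\lesssim\frac1{\sigma_j}\big(\mathsf X^{3/2}\sigma_j^{1/4}\big)^{7/12}\big(\sigma_j^{7/4}\big)^{5/12}=\mathsf X^{7/8}\sigma_j^{-1/8}.
\]
For the pressure, write $\eta^3p'=\mathcal R(\eta^3u\otimes u)+p'''$. The first part contributes no more than the cubic term, since $\mathcal R$ is bounded in $L^{3/2}$. The commutator $p'''$ has a kernel bounded by $C\sigma^{-1}|x-y|^{-2}$. By the Hardy--Littlewood--Sobolev inequality,
\[
\|p'''\|_2\le C\sigma^{-1}\|u\|_{12/5,S}^2\lesssim\sigma^{-1/4}\dd^{1/2}.
\]
So it contributes $\lesssim\mathsf X^{1/2}\sigma_j^{-1/4}$. By \eqref{G}, $\|\eta^4G\|_2\lesssim\nu_\delta\dd^2\sigma^{-3/2}$. Together with \eqref{sign}--\eqref{far}, this shows that the terms with $G$, $p''$ and $\Delta\phi$ each contribute $\lesssim\mathsf X^{1/2}\sigma_j^{-1/2}$. Summing over $j$, we get $\mathsf X\lesssim\mathsf X^{7/8}$, which proves \eqref{up}.

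\medskip\noindent\emph{Step 3: the passage over the body.} Let $I:=[t_1,t_0]$, so that $|I|=26a/c_0$. Let $\zeta'$ be smooth, with values in $[0,1]$, equal to $0$ on $B_{3R_1}$ and to $1$ outside $B$. Put
\[
\phi_0(t):=\phi(0,t),\qquad\psi:=\zeta'(\phi-\phi_0),\qquad\tilde\phi:=\phi_0+\psi\ge0,\qquad\mathcal J:=\phi_0E+\frac12\int\psi|w|^2 .
\]
By \eqref{up}, $\mathcal J(t_1)\lesssim1$. We add $\phi_0$ times \eqref{energy} to \eqref{LE}, and integrate over $I$. Notice that $|\psi|\le C\min(1,|x|/a)$ and $\|v\|_{2,B}\lesssim\min(\dd,a^{1/2})$. By \eqref{hyp},
\begin{equation}\label{tail}
\int|\psi||x|^{-3}\mathsf u\lesssim a^{-1/2},\qquad\int|\psi||x|^{-4}|v|\mathsf u\lesssim a^{-1/2}\dd .
\end{equation}
To see this, use H\"older's inequality on $B_a$, with $v\in L^6$ in the second case, and a dyadic sum outside $B_a$. We now estimate the terms one at a time.

\emph{(i) Replacing $w$ by $v$.} By \eqref{h} and \eqref{tail},
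\[
\int|\psi|\,\big||w|^2-|v|^2\big|\lesssim\min(1,a^{-1/2}\dd).
\]
Hence $\mathcal J(t_0)$ controls $|\chi|^2+\theta^2+\|v\|_{2,S_a}^2$ up to an error $\lesssim1$. For the same reason, the terms $\delta\phi_0\la v,v\ra+\delta\int\psi|w|^2$ are nonnegative up to an integrated error $\lesssim a^{1/2}$.

Next, $|\psi||\nabla h|\lesssim a^{-1/2}|x|^{-3}$ and $\int_I\nu_\delta\|\nabla v\|_{2,B_r}^2\lesssim\max(a,r)$. Summing over dyadic $r\ge1$, we get
\[
\int_I\nu_\delta\int|\psi|\,\big||\nabla w|^2-|\nabla v|^2\big|\lesssim a^{1/2}+\sum_rr^{-3/2}\max(a,r)^{1/2}\lesssim a^{1/2}.
\]
Up to this error, the dissipation is $\int_I\nu_\delta\int\tilde\phi|\nabla v|^2\ge\int_{t_0-a}^{t_0}\nu_\delta\|\nabla v\|_{2,S_a}^2$.

\emph{(ii) Transport.} These terms add up to
\[
\dot\phi_0\Big(E-\frac12\|w\|_2^2\Big)+\frac12\int(\partial_t\tilde\phi-\gamma\cdot\nabla\tilde\phi)|w|^2\le\frac{C\dd}a\,\mathsf z^2,\qquad\mathsf z:=|\chi|+|\theta|+\|v\|_{2,B}.
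\]
Here we used \eqref{h}, and \eqref{sign} outside $B$.

Apply Proposition \ref{key} with $\tilde v:=\mathsf T_{a/2}v$, which is allowed for large $a_0$. Since $\|\tilde v\|\le C\|\nabla v\|_{2,S_a}$, the hypothesis and \eqref{small} give
\begin{equation}\label{gloc}
\int_I(g^2+[g^2])\le C(c_0)Ma,
\end{equation}
with $C(c_0)$ independent of $\ep$ and $M$. By \eqref{spring}, $\int_I\mathsf z\lesssim a$. Since $\mathsf z\lesssim a^{1/2}$, the transport terms contribute $\lesssim a^{-1/4}\int_I\dd\,\mathsf z^{1/2}\lesssim a^{3/4}$.

\emph{(iii) Fluxes.} We have $|\nabla\psi|\le Ca^{-1}\mathbf 1_{S_{6a}}$ and $|\Delta\psi|\le C(a^{-2}\mathbf 1_{S_{6a}}+a^{-1}\mathbf 1_B)$. The cubic term and the term with $p'$ contribute $\lesssim a^{-1}\int_I\|\mathsf u\|_{3,S}^3\lesssim a^{3/4}$. Those with $p''$ and $\Delta\psi$ contribute $\lesssim1$. By \eqref{G} and \eqref{tail}, the term with $G$ contributes $\lesssim a^{1/2}$.

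\emph{(iv) Power.} The fields $v$ and $\tilde v$ agree on $B_{a/2}$. In the difference of the convective terms we move the derivative onto $U$. By \eqref{Kest}, with $v^\sharp:=|v|+|\tilde v|$,
\[
|\mathsf p(v)-\mathsf p(\tilde v)|\lesssim\int_{|x|>a/2}\big(\dd|x|^{-3}+v^\sharp|x|^{-4}\big)v^\sharp\lesssim\dd/a .
\]
Moreover $|\Psi|\lesssim a^{1/2}$. By \eqref{power} and \eqref{gloc}, $\int_I|\mathsf p(v)|$ is thus at most $C(c_0)\ep Ma+C_\ep a$, plus an error $\lesssim a^{1/2}$.

\smallskip
Since $t_0$ is arbitrary, (i)--(iv) give
\[
\mathcal E(a)\le C_2(c_0)\,\ep Ma+C_3(c_0,\ep)\,a+C_4(c_0,\ep,M)\,a^{3/4}.
\]
We choose first $\ep\le1/(4C_2)$, then $M>\max(1,C_0,4C_3)$, and finally $a_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $a_1:=a_0+2L$. Let $a_*$ be the infimum of the $a\ge a_1$ such that $\mathcal E(a')\le Ma'$ for all $a'\ge a$. It is finite because $M>C_0$. If $a'>\max(a_1,a_*/2)$, then $\mathcal E(a')\le\mathcal E(2a')\le2Ma'$. Lemma \ref{boot} then gives $a_*\le\max(a_1,a_*/2)$, that is, $a_*=a_1$. Therefore $\mathcal E(a_1)\le Ma_1$.

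This bounds $\chi$ and $\theta$ by $C(c_0)(1+L)^{1/2}$. It bounds their derivatives as well, since $|\dot\chi|+|\dot\theta|\le C(1+\|v\|_{2,B})$. We now let $\delta\to0$, arguing as in Section \ref{limit}. The regularizing terms disappear, because $\delta\int_0^T\|v\|^3\le C\delta^{1/4}T$ by \eqref{apr}. All the bounds are preserved in the limit.
\end{proof}

\section{Sharpness: proof of Theorem \ref{C}}\label{s7}
Both parts use the fact that the linear map
\[
\mathsf M:\ b\mapsto r_{Z_b}-b
\]
from $\R^3$ to rigid fields is injective. Indeed, if $r_{Z_b}=b$, then $m|b|^2\le\la Z_b,Z_b\ra=b\cdot\ell(Z_b)=\mu|b|^2$. Since $\mu<m$, we get $b=0$.

\medskip\noindent\emph{Part (a).} Sufficiency is contained in Theorem \ref{A}. Conversely, let $(u,\chi,\theta)$ be any $T$-periodic weak solution. In this part constants may depend on the solution and on $T$, but not on $n$. Let $\tau:=|\tau_n|$ be large, and put
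\[
\epsilon_n:=\tau^{-1/4}\|\hat u_n\|+\tau^{-1}.
\]
If we write $\n(u,u,\vp)$ for $-\n(u,\vp,u)$, identity \eqref{weak} extends to $\vp\in\X\cap\D$. Suppose that $\vp$, which may depend on $n$, satisfies
\[
\|\vp\|\le C\tau^{3/4},\qquad|\xi_\vp|+|\omega_\vp|\le C,\qquad|\n(v,v,\vp)|\le C\|v\|^2\quad\text{for all }v\in\D .
\]
Then the $n$-th Fourier coefficient of \eqref{weak}, divided by $i\tau_n$, gives
\begin{equation}\label{four}
\la\hat u_n,\vp\ra=\hat b_n\cdot\ell(\vp)+O(\epsilon_n).
\end{equation}
We make three choices of $\vp$.

First take $\vp=W_\tau$ from Lemma \ref{res}, with $Z\in\mathcal Z$. We have $\ell(W_\tau)\to\ell(Z)$ and
\[
\la\hat u_n,Z-W_\tau\ra=\nu\tau^{-1}(\nabla\hat u_n,\nabla W_\tau)=O(\epsilon_n).
\]
Hence $\la\hat u_n-Z_{\hat b_n},Z\ra=O(\epsilon_n)+o(|\hat b_n|)$. By the definition of $\mathcal Z$, this means that
\begin{equation}\label{one}
r_{\hat u_n}=r_{Z_{\hat b_n}}+O(\epsilon_n)+o(|\hat b_n|).
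\end{equation}

Next take $\vp=H$ from \eqref{H}, with $r=e_j$, $h=\tau^{-1/2}$, and a cut-off function such that $|\nabla^l\eta|\le Ch^{-l}$ for $l\le2$. Then $\|H\|\le C\tau^{3/4}$, $\|dH\|_\infty\le C$ and $\|dH\|_2\le C\tau^{-1/4}$. Lemma \ref{hopf} and \eqref{four} give $\ell(\hat u_n)=\mu\hat b_n+O(\epsilon_n)$.

Finally take $\vp=\curl(\eta e_1)$, with the same $\eta$. It vanishes on $\Omega_0$. The computation in Lemma \ref{hopf} gives $|\n(v,v,\vp)|\le C\|v\|^2$ and $\la v,\vp\ra=2\omega_v\int\eta+O(\tau^{-1/4}\|v\|)$. Since $\int\eta\ge|\Omega_0|$, we get $\omega_{\hat u_n}=O(\epsilon_n)$.

As $\mu\ne0$, the last two facts yield $r_{\hat u_n}=\hat b_n+O(\epsilon_n)$. By \eqref{one} and the injectivity of $\mathsf M$, $|\hat b_n|\le C\epsilon_n$ for large $|n|$. For those $n$,
\[
|\tau_n|^{1/2}|\hat b_n|^2\le C\big(\|\hat u_n\|^2+|\tau_n|^{-3/2}\big),
\]
and the right-hand side is summable. Thus $b\in H^{1/4}$, and $V\in H^{1/4}$ by \eqref{bV}.

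\medskip\noindent\emph{Part (b).} Fix $n\ne0$ such that the $n$-th Fourier coefficient $c_n$ of $V_0$ is nonzero, and let $T\to0$. By \eqref{v} and \eqref{A1}, $\|\hat v_n\|\le C$ and $|y_i(\hat v_n)|\le C_iT$ for each $i$. So $\hat v_n\rightharpoonup0$ in $\D$, and $r_{\hat v_n}\to0$. By Lemma \ref{res}, $\hat K_n\to0$ in $\X$.

Hence the $n$-th Fourier coefficient of $r_u-b=Q^\top\dot\chi+\dot\theta x^\perp$ equals $\mathsf M\hat b_n+o(1)$. By \eqref{A2}, $Q$ differs from a constant rotation by $O(T)$. It follows that $|\hat b_n|\to|c_n|$ and
\[
|\tau_n|\,(|\hat\chi_n|+|\hat\theta_n|)\ge|c_n|/C-o(1).
\]
Since $|\hat\chi_n|+|\hat\theta_n|\le\osc\chi+\osc\theta$, the proof is complete.\qed

\end{document}
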